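# Counting the branches of periodic orbits in dyonic black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bound timelike periodic orbits analytically over the whole parameter space of asymptotically flat dyonic black holes in quasi-topological electromagnetism. We prove that the number of horizons plus the number of exterior circular orbits at fixed angular momentum is at most six. The effective potential therefore has at most two wells, and at most one if there are three or four horizons. For all but finitely many angular momenta, we determine the exact number of periodic orbits sharing a large rational number $q$. The maximum is four, one more than previously found. An explicit black hole has at least four such orbits for every rational $q\ge5/2$, although its metric function is monotonic outside the horizon. Another has a non-monotonic metric function but never two wells. Exterior monotonicity, recently proposed as the criterion, thus decides the question in neither direction. We give sufficient conditions under which every $q$ labels at most one orbit, and derive the inverted radial response of the inner branch at large $q$.

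## I. INTRODUCTION

Closed geodesics organize bound motion near a black hole. Levin and Perez-Giz labeled them by a rational number $q$, the precession per radial cycle in units of $2\pi$ [1]. This number diverges at homoclinic orbits [2]. In the familiar Schwarzschild and Reissner–Nordström cases, $q$ and the angular momentum $L$ single out one orbit [1,3].

The dyonic black holes of quasi-topological electromagnetism are richer. They can have four horizons and three photon spheres [4], and examples with two pairs of timelike circular orbits at one $L$ are known [5].

Wang, Zhang, Zhu and Wei [6] studied a one-parameter slice of this family numerically. They found up to three periodic orbits with the same $q$ and $L$, bound orbits with energy $E>1$, and an inner branch that becomes more circular as $L$ grows. They concluded that multiple branches are controlled by the exterior monotonicity of the metric function $f$, and not by the number of horizons. Waveforms of the three branches were computed on the same slice in Ref. [7]. Related numerical work found three orbits with equal $q$ and eccentricity around a hairy Bardeen black hole [8]. Pairs of homoclinic orbits also occur around charged naked singularities [9]. These studies neither bound the number of branches of the dyonic black hole nor test the monotonicity criterion off the slice.

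Here we treat the full family. We bound the number of wells, count the branches exactly at large $q$, and exhibit a fourth branch. We show that the monotonicity criterion fails in both directions, while the number of horizons does restrict the branches. We also prove uniqueness for all $q$ in a region containing the entire single-branch range of Ref. [6].

Section II describes the spacetime and bounds its circular orbits. Section III collects the properties of $q$ that we need. Section IV treats first the multi-branch and then the single-branch case, and Sec. V concludes.

## II. BLACK HOLE SOLUTION AND GEODESICS

### A. The dyonic black hole

The Lagrangian $R-\alpha_1F^2-\alpha_2[(F^2)^2-2F^{(4)}]$, with $\alpha_1,\alpha_2>0$, has the solution [4]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{\alpha_1P^2}{r^2}+\frac{Q^2}{\alpha_1r^2}\,{}_2F_1\!\left[\tfrac14,1;\tfrac54;-\frac{4\alpha_2P^2}{\alpha_1r^4}\right].$$

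We take $PQ\ne0$ and define

$$b=\left(\frac{4\alpha_2P^2}{\alpha_1}\right)^{1/4},\quad x=\frac br,\quad y=x^2,\quad \mu=\frac{2M}{b},\quad p=\frac{\alpha_1P^2}{b^2},\quad k=\frac{Q^2}{\alpha_1b^2}.$$

Then

$$f=1-\mu x+px^2+kxI(x),\qquad I(x)=\int_0^x\frac{ds}{1+s^4}.\tag{1}$$

For any fixed couplings, every positive triple $(\mu,p,k)$ is realized by some $(M,P,Q)$. Primes denote $x$-derivatives, and

$$f''=2p+\frac{2k(1-x^4)}{(1+x^4)^2},\quad f'''=\frac{8kx^3(x^4-3)}{(1+x^4)^3},\quad f''''=-\frac{8kx^2(9-34x^4+5x^8)}{(1+x^4)^4}.\tag{2}$$

We also use

$$U=f-xf'=1-py-\frac{ky}{1+y^2},\qquad \left(\frac fx\right)'=-\frac U{x^2},\qquad U'=-xf''.\tag{3}$$

The event horizon $x_h=b/r_h$ is the first positive zero of $f$, and the exterior is $0<x<x_h$. Let $n_h$ be the number of positive zeros of $f$, counted with multiplicity. It is even, because $f(0)=1$ and $f\to+\infty$ as $x\to\infty$.

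### B. Geodesics and effective potential

For a neutral massive particle with $L>0$, put $h=E^2$ and $\lambda=L^2/b^2$. Equatorial orbits obey

$$\lambda\left(\frac{dx}{d\phi}\right)^2=h-V(x),\qquad V=f+\lambda F,\qquad F=x^2f.\tag{4}$$

From here on $F$ denotes this function. Circular orbits are the zeros of $V'$. At such a zero, $f'=-\lambda F'$, which gives

$$F'=\frac{2xf}{1+\lambda y}>0,\qquad f'<0,\qquad V''=-\frac{2\Delta}{F'},\qquad \Delta=f(f'-xf'')+2xf'^2.\tag{5}$$

The function $\Delta$ is analytic on $[0,x_h]$ and $\Delta(0)=-\mu\neq0$. Hence only finitely many $L$ admit a circular orbit with $V''=0$. We call all other $L$ *regular*.

Let $n_c$ count the exterior zeros of $V'$ with multiplicity. It is even, since $V'<0$ both near $x=0$ and just outside the horizon.

**Result 1.** *For every black hole of the family and every $L>0$,*

$$n_h+n_c\le6.\tag{6}$$

*Thus $V$ has at most two wells, and at most one if there are three or four horizons.*

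*Proof.* With $\rho=p+k/(1+y^2)$, we have $V'=(1+3\lambda y)(m-\mu)$, where

$$m=px+kI+\frac{2\lambda x+x(1+\lambda y)\rho}{1+3\lambda y}.$$

Differentiation removes the transcendental term. The quantity $\frac12(1+3\lambda y)^2(1+y^2)^2m'$ equals

$$S(y)=(A-By+Cy^2)(1+y^2)^2+k\left[1+3\lambda y+(6\lambda^2-1)y^2-5\lambda y^3\right],$$

with $A=\lambda+p$, $B=3\lambda(\lambda-p)$ and $C=6\lambda^2p$. The extreme coefficients of $S$ are positive, so it has an even number of positive roots.

Suppose it has six. Its coefficients then alternate in sign, and their absolute values satisfy

$$c_0=A+k,\quad c_1=B-3\lambda k,\quad c_3=2B+5\lambda k,\quad c_4=A+2C,\quad c_5=B,\quad c_6=C.$$

By Newton's inequalities [10], the sequence $c_j/\binom6j$ is log-concave. In particular,

$$c_1c_4\ge15\,c_0c_5,\qquad c_4c_5\ge\tfrac92\,c_3c_6.$$

Since $c_1<c_5$ and $c_0>A$, the first inequality gives $C>7A$. Since $c_3>2c_5$, the second gives $A>7C$. This is a contradiction.

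So $m'$ has at most four positive zeros, and by Rolle's theorem $V'$ has at most five. Now $V$ has $n_h$ zeros in $[x_h,\infty)$, which forces at least $n_h-1$ zeros of $V'$ there. Therefore $n_c+n_h-1\le5$. ∎

## III. PERIODIC ORBITS

A bound orbit oscillates between simple turning points $0<x_-<x_+<x_h$, and

$$1+q=\frac{\sqrt\lambda}{\pi}\int_{x_-}^{x_+}\frac{dx}{\sqrt{h-V}}.\tag{7}$$

It closes when $q=w+v/z$ is rational [1]. We write $N(q,L)$ for the number of periodic orbits with given $q$ and $L$, identifying orbits with the same radial interval. Three classical facts about Eq. (7) will be used.

**(i) Regular points.** While the turning points stay simple, $q$ is analytic in $(h,\lambda)$. This includes the limit $h\to1$, $x_-\to0$, because $V(0)=1$ and $V'(0)=-\mu$. At the bottom of a nondegenerate well, $1+q\to(2\lambda/V'')^{1/2}$.

**(ii) Barriers.** Suppose the orbit approaches a nondegenerate maximum $x_c$, either turning near it or passing over it. With $\delta=h-V(x_c)$,

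$$1+q=\mathcal A(\delta,\lambda)\ln|\delta|+\mathcal B(\delta,\lambda),\qquad\mathcal A(0,\lambda)<0,\tag{8}$$

where $\mathcal A$ and $\mathcal B$ are analytic at $\delta=0$. Hence $q\to\infty$ strictly monotonically as $\delta\to0$.

To see this, choose an analytic coordinate near $x_c$ with $V=V(x_c)-\xi^2$ and $dx=a(\xi)d\xi$, where $a>0$. Put $X+Y=\xi$ and $X-Y=\sqrt{\xi^2+\delta}$. Then $XY=-\delta/4$, and the integrand becomes $a(X+Y)\,dX/X$. Expand $a(X+Y)=\sum a_{jl}X^jY^l$.

The terms with $j\ne l$ integrate to $\sum a_{jl}X^jY^l/(j-l)$. This sum is analytic in $\delta$ at fixed $\xi\neq0$, and it vanishes at a turning point $X=Y$ by antisymmetry. The diagonal terms give $[a(0)+O(\delta)]\ln X$, with an analytic coefficient. The lower limit is $X=\sqrt{|\delta|}/2$ for a turning orbit, and is $\delta$ times a positive analytic function for a passing one. The rest of the integral is analytic, so Eq. (8) follows. If the two turning points approach barriers of equal height, their contributions add.

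**(iii) Schaaf's criterion** [11]. Let $V$ be analytic on an open interval whose only critical point is a nondegenerate minimum. Suppose that

$$5V'''^2-3V''V''''>0\ \text{ wherever }V''>0,\qquad V'V'''<0\ \text{ wherever }V''=0.\tag{9}$$

Then the period of the oscillations in this interval, and hence $q$, increases strictly with $h$. Rojas applied this criterion to the apsidal angle of power-law forces [12].

## IV. RESULTS

### A. Multi-branch periodic orbits

#### 1. Number of branches

Fix a regular $L$. Order the exterior critical points as $x_1<x_2<\dots$, and put $V_i=V(x_i)$. Odd indices are minima and even indices are barriers. With two wells, $x_2$ is the middle barrier and $x_4$ is the barrier next to the horizon.

**Result 2.** *For every black hole of the family and every regular $L$, there is a $q_0$ such that $N(q,L)$ is given by Table I for all rational $q>q_0$. In particular, $N\le4$.*

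**Table I.** Exact number of periodic orbits at large $q$.

| Wells | Barrier heights | $N$ |
|---|---|---|
| none | – | 0 |
| one | $V_2>1$ | 0 |
| one | $V_2\le1$ | 1 |
| two | $V_2>1$ | 1 |
| two | $V_2=1$, or $V_4\le V_2<1$ | 2 |
| two | $V_2<1<V_4$ | 3 |
| two | $V_2<V_4\le1$ | 4 |

*Proof.* By Result 1, bound orbits form at most three families:

- the outer (or only) well, with $V_1<h<\min(V_2,1)$;
- the inner well, with $V_3<h<\min(V_2,V_4)$;
- orbits spanning both wells, with $V_2<h<\min(V_4,1)$.

By (i) and (ii), $q$ is bounded on each family except near those ends that lie at a barrier. Near each such end it takes every large value exactly once.

The outer family has such an end exactly when $V_2\le1$. The inner family always has one. The spanning family, if nonempty, has one at $h=V_2$, and a second exactly when $V_4\le1$. Adding these gives the table. ∎

The three branches of Refs. [6,7] correspond to the row $V_2<1<V_4$. We next show that the last row occurs.

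#### 2. Four branches with a monotonic metric function

For the examples, put $K=I(\infty)-I$ and $\mu_0=\mu-kI(\infty)$, where $I(\infty)=\pi/(2\sqrt2)$. Then

$$f=1-\mu_0x+px^2-kxK,\qquad f'=-\mu_0+2px+kH,\qquad H=\frac{x}{1+x^4}-K.$$

Since $H'=2(1-x^4)/(1+x^4)^2$ and $H(\infty)=0$, the function $H$ is positive for $x\ge1$ and has its maximum at $x=1$. The values needed below follow from

$$K(1)=\frac{\pi-2\ln(1+\sqrt2)}{4\sqrt2}\approx0.243748,\qquad H(1)\approx0.256252,$$

and, for $x\ge2$, from the alternating series $K=\frac1{3x^3}-\frac1{7x^7}+\frac1{11x^{11}}-\cdots$.

**Result 3.** *For $p=10^{-6}$, $k=0.1$ and $\mu_0=0.027$, the metric function is strictly monotonic outside the horizon. At $\lambda=0.0027$, one has $N\ge4$ for every rational $q\ge5/2$, and $N=4$ for all large $q$.*

*Proof.* For $x\le38$ we have $f'\le-\mu_0+76p+kH(1)<0$. Also $f(38)<0$. Together with Table II, this shows that $16<x_h<38$ and that $f$ is monotonic in the exterior.

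**Table II.** Values for Result 3, accurate to $10^{-5}$.

| $x$ | $f$ | $f'$ | $V$ | $V'$ |
|---|---|---|---|---|
| 1 | 0.94863 | −0.00137 | 0.95119 | +0.00375 |
| 2 | 0.93789 | −0.01929 | 0.94801 | −0.00937 |
| 6 | 0.83711 | −0.02668 | 0.91848 | −0.00215 |
| 8 | 0.78354 | −0.02685 | 0.91894 | +0.00235 |
| 12 | 0.67591 | −0.02694 | 0.93871 | +0.00639 |
| 16 | 0.56813 | −0.02695 | 0.96081 | +0.00351 |

The signs of $V'$ give critical points

$$x_1\in(0,1),\qquad x_2\in(1,2),\qquad x_3\in(6,8),\qquad x_4\in(16,x_h).$$

By Result 1 they are simple, and there are no others. Since $f$ decreases,

$$V_2<f(1)(1+4\lambda)<0.9589<V(16)<V_4.$$

In the exterior, $f\le1-\nu x$ with $\nu=0.0269$. Hence

$$V\le1-x(\nu-\lambda x+\lambda\nu x^2)<1,$$

because $\lambda<4\nu^2$. Thus $V_2<V_4<1$, and Result 2 gives $N=4$ at large $q$.

For the explicit threshold, use $V''=f''(1+\lambda y)+2\lambda(f+2xf')$.

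- On $[0,1]$ we have $f''>0$, $f>0.94$ and $|f'|<0.14$. So $V''>0.66\,(2\lambda)$.
- On $[6,8]$ we have $f''>-2k/6^4$, $f>0.783$ and $|f'|<0.027$. So $V''>0.31\,(2\lambda)$.

In each well, $q$ therefore starts below $1$ and tends to infinity.

Now take the spanning orbit with $h=V(16)$, and split the integral (7) into four parts.

- On $[x_-,1]$, $h-V$ is concave and exceeds $0.0096$ at $x=1$.
- On $[1,2]$, $h-V>0.0019$.
- On $[2,12]$, $h-V\ge h-V(2)>0.0127$.
- On $[12,16]$, we have $f'>-0.027$ and $f>0.9997-0.027x$. These bound $V'$ below by a concave quadratic that exceeds $0.0033$ at both ends. So $h-V\ge0.0033\,(16-x)$.

It follows that

$$1+q<\frac{\sqrt\lambda}{\pi}\left[\frac2{\sqrt{0.0096}}+\frac1{\sqrt{0.0019}}+\frac{10}{\sqrt{0.0127}}+2\sqrt{\frac4{0.0033}}\,\right]<3.35.$$

Since $q$ diverges at both ends of the spanning family, this family takes each value $q\ge5/2$ at least twice. Each well takes it at least once. ∎

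All the inequalities are strict, so four branches occur on an open set of parameters. At large $q$, the fourth orbit crosses the middle barrier and whirls at the barrier next to the horizon.

Bound orbits with $E>1$ do not require a non-monotonic $f$ either. Take $p=10^{-6}$, $k=1.9$ and $\mu=2.6$. The same bound on $H$ gives $f'<0$ for $x\le3$, and $f(1)>0>f(3)$. Using $I(1/2)\approx0.493958$, one finds $F'/x\approx-0.045$ at $x=1/2$ and $F'/x\approx0.092$ at $x=1$. For large $\lambda$, the potential $V=f+\lambda F$ thus has a well in $(1/2,1)$. Its bottom exceeds $\lambda\min_{[1/2,1]}F$, so bound orbits of arbitrarily high energy exist.

#### 3. Radial response

Let $e=(x_+-x_-)/(x_++x_-)$ be the eccentricity. At a regular $L$, consider a well whose family ends at a single barrier $x_c$, with the other turning point tending to a simple one, $x_s>0$. This covers the outer well when $V_2<1$ and the inner well when $V_2\ne V_4$.

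**Result 4.** *Along such a branch with fixed, sufficiently large $q$, one has $dE/dL>0$. Moreover, $de/dL<0$ if the barrier is at apastron, and $de/dL>0$ if it is at periastron.*

*Proof.* At fixed $q$, Eq. (8) gives $d\delta/d\lambda=O(\delta\ln|\delta|)$. Hence $dh/d\lambda\to F(x_c)>0$ as $q\to\infty$.

The turning point near the barrier has $\xi=\pm\sqrt{|\delta|}$, whose $\lambda$-derivative tends to zero. The derivative of this turning point therefore tends to

$$\frac{dx_c}{d\lambda}=-\frac{F'(x_c)}{V''(x_c)}>0,$$

by Eq. (5). The derivative of the other turning point tends to

$$\frac{F(x_c)-F(x_s)}{V'(x_s)}.$$

Here $F=Vy/(1+\lambda y)$ and $V(x_s)=V(x_c)$. So the numerator has the sign of $x_c-x_s$, while the denominator has the opposite sign. The quotient is negative.

Thus the interval $[x_-,x_+]$ shrinks at both ends if $x_c<x_s$, and expands at both ends if $x_c>x_s$. ∎

This explains the inverted response observed in Ref. [6]. At large $q$, the inner branch is inverted when $V_2<V_4$ and is not inverted when $V_4<V_2$.

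### B. Single-branch periodic orbits

A single well does not by itself make $q$ monotonic in the energy. The following result needs no restriction on $q$ or $L$.

**Result 5.** *Suppose the black hole has three or four horizons, or that $r_h\ge b=(4\alpha_2P^2/\alpha_1)^{1/4}$. Then, for every $L$, there is at most one well, and $q$ increases strictly with $E$ in it. Hence $N(q,L)\le1$ for all $q$ and $L$.*

Define

$$g=-\frac{f'}f,\qquad\eta=xg,\qquad\kappa=\frac{ff''}{f'^2}.$$

These satisfy $U=f(1+\eta)$, $g'=g^2(1-\kappa)$ and $\eta'=g[1+\eta(1-\kappa)]$. We first show that either hypothesis implies, throughout the exterior,

$$x_h\le3^{1/4},\qquad f''>0,\qquad\kappa<1,\qquad\kappa\le\tfrac78\ \text{ wherever }\eta\le2.\tag{10}$$

Note that $f''>0$ and $f'(x_h)\le0$ imply $f'<0$, so that $g,\eta,\kappa>0$.

#### 1. Three- and four-horizon case

Here $n_h=4$. By Eq. (3) and Rolle's theorem, $U$ has three zeros in $[x_h,\infty)$. As in the horizon analysis of Ref. [4], they are the roots of a cubic:

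$$(1+y^2)U=1-(p+k)y+y^2-py^3=\prod_{i=1}^3\left(1-\frac y{y_i}\right),\qquad x_h^2\le y_1\le y_2\le y_3.$$

The coefficient of $y^2$ gives $1\le3/y_1^2$, so $x_h^2\le y_1\le\sqrt3$. For $y<y_1$ we have $\partial_y\ln U<0$ and

$$\partial_y^2\ln U=-\sum_i\frac1{(y_i-y)^2}+\frac{2(y^2-1)}{(1+y^2)^2}\le-\frac13+\frac14<0.$$

Since $f''=-2\partial_yU$, it follows that $f''>0$ and that $f''/U$ increases. Thus

$$\frac{f'''}{f''}\ge\frac{U'}U=-\frac{g\kappa\eta}{1+\eta}.$$

Inserting this into $\kappa'/\kappa=-g+2g\kappa+f'''/f''$ gives

$$\kappa'\ge g\kappa\left[\kappa\,\frac{2+\eta}{1+\eta}-1\right].$$

Compare $\kappa$ with $\bar\kappa=(3+\eta)/(4+\eta)$. Wherever the two are equal,

$$\kappa'\ge\frac{2g(3+\eta)}{(4+\eta)^2(1+\eta)}>\frac{2g}{(4+\eta)^2}>\bar\kappa'.$$

So if $\kappa$ ever reaches $\bar\kappa$, it stays above $\bar\kappa$ up to the horizon. But at a horizon of multiplicity $n$, we have $\kappa\to1-1/n$ and $\bar\kappa\to1$. Hence $\kappa<\bar\kappa$ everywhere. Since $\bar\kappa<1$, and $\bar\kappa\le5/6$ for $\eta\le2$, Eq. (10) holds.

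#### 2. The case $r_h\ge b$

Here $x_h\le1$, so $f''>0$ by Eq. (2). We claim that $f''/(1-x)^{3/2}$ increases on $[0,1)$. This is clear for the $p$ term. For the $k$ term, with $t=x^4$, the logarithmic derivative is

$$\frac1{1-x}\left[\frac32-\frac{4x^3(3-t)}{(1+x)(1+x^2)(1+t)}\right].$$

We have $(1+x)(1+x^2)\ge4x^{3/2}$, and $x^{3/2}\le t^{1/3}\le\frac49+\frac34t$ by concavity. The bracket is therefore positive, because

$$\tfrac32(1+t)-\left(\tfrac49+\tfrac34t\right)(3-t)=\tfrac16-\tfrac{11}{36}t+\tfrac34t^2>0.$$

With $d=x_h-x\le1-x$, the claim gives $f''(x+u)\ge f''(x)(1-u/d)^{3/2}$ for $0\le u\le d$. Taylor's formula with integral remainder then yields

$$0=f(x_h)\ge f+f'd+\tfrac27f''d^2.$$

Hence $f'^2\ge\frac87ff''$, that is, $\kappa\le7/8$. Again Eq. (10) holds.

#### 3. Uniqueness of the periodic orbit

We now derive Result 5 from Eq. (10). Both $g$ and $\eta$ increase, and $\eta$ runs from $0$ to $\infty$. Since $U$ decreases,

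$$f=x\int_x^{x_h}\frac{U(s)}{s^2}\,ds\le U\left(1-\frac x{x_h}\right),$$

which gives $\eta\ge x/(x_h-x)$. So $\eta<1$ implies $x<x_h/2<2/3$, where $f'''\le0$ and $f''''\le0$ by Eq. (2). Using

$$F'''=6f'+6xf''+x^2f''',\qquad F''''=12f''+8xf'''+x^2f'''',$$

we obtain

$$V'''\le-6\lambda fg(1-\kappa\eta)<0,\qquad V''''\le12\lambda\kappa fg^2\qquad\text{for }\eta<1.\tag{11}$$

Circular orbits require $F'=xf(2-\eta)>0$. On the interval $0<\eta<2$ we have $V'=F'(\lambda-\lambda_c)$, where

$$\lambda_c=\frac{g^2}{\eta(2-\eta)},\qquad\frac{x\lambda_c'}{\lambda_c}=\frac{2[\eta(2-\kappa)-1]}{2-\eta}.$$

The function $\lambda_c$ diverges at both ends of this interval. At any of its critical points, $\eta=1/(2-\kappa)<1$. Setting $\lambda=\lambda_c$ there gives $V'''=-F'\lambda_c''$, so $\lambda_c''>0$ by Eq. (11).

Thus $\lambda_c$ has a single critical point $x_I$, a minimum, which is the innermost stable circular orbit. There is no well for $\lambda\le\lambda_c(x_I)$. For larger $\lambda$ there is exactly one, with $x_1<x_I<x_2$. It remains to verify Eq. (9) on $(0,x_2)$.

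On $[x_I,x_2]$ we have $1/(2-\kappa)\le\eta<2$ and $F''=f(2-4\eta+\kappa\eta^2)$. This quadratic in $\eta$ is convex. It equals $\kappa(2\kappa-3)/(2-\kappa)^2<0$ at $\eta=1/(2-\kappa)$, and $4\kappa-6<0$ at $\eta=2$. Hence $F''<0$, and

$$V''=F''(\lambda-\lambda_c)-F'\lambda_c'<0\qquad\text{on }[x_I,x_2].$$

On $(0,x_I]$, Eq. (11) gives $V'''<0$. So $V''$ has exactly one zero in $(0,x_2)$. It lies in $(x_1,x_I)$, where $V'>0$. This proves the second condition in Eq. (9).

Wherever $V''>0$, we have $x<x_I$ and $g^2\le g(x_I)^2\le\lambda_c(x_I)<\lambda$. Therefore

$$V''=\kappa fg^2+\lambda F''\le\lambda f(\kappa+2-4\eta+\kappa\eta^2).$$

Combining this with Eq. (11) gives

$$\frac{5V'''^2-3V''V''''}{36\lambda^2f^2g^2}\ge5(1-\kappa\eta)^2-\kappa(\kappa+2-4\eta+\kappa\eta^2)=\left(2\kappa\eta-\tfrac32\right)^2+\tfrac{11}4-2\kappa-\kappa^2.$$

The right side is positive for $\kappa\le7/8$. Schaaf's criterion applies, and Result 5 follows. ∎

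Result 5 covers the whole single-branch range $\alpha_1\ge1.07317$ on the slice $M=1$, $P=0.15$, $Q=1.05$, $\alpha_2=2.76$ of Ref. [6]. Up to $\alpha_1=1.09859$, that work finds three or four horizons. Beyond this value, the quantity

$$f|_{x=1}\approx1-2.833\,\alpha_1^{1/4}+0.0451\,\alpha_1^{3/2}+1.918\,\alpha_1^{-1/2}$$

is convex in $\alpha_1$ and negative at both $1.098$ and $8$, so $x_h<1$ in between. For $\alpha_1\ge8$ we have $p>1$. Then $f/x$ increases for $x\ge1$ by Eq. (3), which forces $x_h\le1$.

#### 4. A non-monotonic metric function with a single well

**Result 6.** *For $p=10^{-6}$, $k=4/5$ and $\mu_0=1/5$, the metric function is non-monotonic outside the horizon, but $V$ has at most one well for every $L$. Hence $N\le1$ at large $q$.*

*Proof.* We have $f'(0)<0<f'(1)$ and $f(5)<0$. We examine $\Delta$ at the exterior points where $f'<0$, which include all circular orbits. At these points

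$$\Delta=|f'|\,(2x|f'|-f)-xff''.$$

On $(0,1]$, $f$ is convex, so $f\ge f(1)-f'(1)=U(1)>0.59$. Also $f'$ is concave, so $f'\ge-\mu(1-x)$. This gives $2x|f'|\le\mu/2<0.55$, and hence $\Delta<0$.

On $[1,2]$, we have $f>1-\frac25-\frac4{15}>0$ and

$$f'-xf''=k\left(H-xH'-\tfrac14\right).$$

The function $H-xH'$ first increases and then decreases, by Eq. (2). Its endpoint values exceed $0.256$ and $0.284$. Hence $\Delta>0$ by Eq. (5).

On $[2,x_h)$, Eq. (2) gives $f''<0$, because $x_h<5$. Since $f'(2)<-0.138$ and $f(2)<0.536$, we have $2x|f'|>0.552>f$. Again $\Delta>0$.

By Eq. (5), every critical point of $V$ with $x\le1$ is a nondegenerate minimum, and every other one is a nondegenerate maximum. Minima and maxima alternate, so there is at most one of each. ∎

## V. CONCLUSIONS AND DISCUSSIONS

Throughout the dyonic family, horizons and circular orbits are limited jointly by $n_h+n_c\le6$. At large $q$ and regular $L$, the number of periodic orbits is fixed by the ordering of the barrier heights and the escape threshold $E^2=1$. It never exceeds four, and four is attained.

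The association between monotonicity and branch number found in Ref. [6] does not extend beyond its parameter slice to the whole family. A monotonic $f$ can support four branches, or bound orbits of arbitrarily high energy. A non-monotonic $f$ can have a single well at most, for every $L$. By contrast, three or four horizons always force uniqueness, and so does $r_h\ge b$.

Outside the region of Result 5, our upper bound holds only for $q$ above a threshold that depends on the black hole and on $L$. We have not excluded further branches at smaller $q$, and we have not counted branches at fixed energy. Both questions remain open. It would also be useful to extend the waveform comparison of Ref. [7] to the fourth branch.

## References

[1] J. Levin and G. Perez-Giz, Phys. Rev. D **77**, 103005 (2008), arXiv:0802.0459.

[2] J. Levin and G. Perez-Giz, Phys. Rev. D **79**, 124013 (2009), arXiv:0811.3814.

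[3] V. Misra and J. Levin, Phys. Rev. D **82**, 083001 (2010), arXiv:1007.2699.

[4] H.-S. Liu, Z.-F. Mai, Y.-Z. Li and H. Lü, Sci. China Phys. Mech. Astron. **63**, 240411 (2020), arXiv:1907.10876.

[5] X. Ye and S.-W. Wei, JCAP **07**, 049 (2023), arXiv:2301.04786.

[6] C.-H. Wang, Y.-P. Zhang, T. Zhu and S.-W. Wei, *A new type of multi-branch periodic orbits in dyonic black holes*, Class. Quant. Grav. **43**, 135010 (2026), arXiv:2508.20558.

[7] C.-H. Wang, S.-W. Wei, T. Zhu and Y.-X. Liu, *Topologically equivalent yet radiatively distinct orbits in EMRI system*, arXiv:2604.13564.

[8] Y. Yang, A. Övgün, G. Lambiase, D. Liu and Z.-W. Long, *Periodic orbit waveforms and axial ringdown of a nonsingular hairy Bardeen black hole*, arXiv:2612.09749.

[9] Z. C. S. Chan and Y.-K. Lim, *Periodic orbits of neutral test particles in Reissner–Nordström naked singularities*, arXiv:2502.03082.

[10] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, 1952), Sec. 2.22.

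[11] R. Schaaf, *A class of Hamiltonian systems with increasing periods*, J. Reine Angew. Math. **363**, 96 (1985).

[12] D. Rojas, *The monotonicity of the apsidal angle using the theory of potential oscillators*, arXiv:1710.08133.
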